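\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\J}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cmt}{\smallskip\noindent--\ }

\title{Delsarte's bound as a dimension bound for binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky explained the first linear programming bound as follows. If the points of a binary code $C$ with distance $\delta n$ are projected on the Walsh--Fourier characters of weight at most $\big(\frac12-\sqrt{\delta(1-\delta)}\big)n+o(n)$, they span a space of dimension $\Omega(|C|/n)$. We show that this phenomenon accounts for the full strength of Delsarte's linear program. Let $\J(\delta)$ be the exponent of the program, recently determined by Salmon. We lower the radius to $H^{-1}(\J(\delta))\,n+o(n)$, which is an improvement for every $0<\delta<\frac12$, and we raise the dimension to $(1-o(1))|C|$. Any smaller radius would give a rate bound below Delsarte's.

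We also prove that the projections are exactly independent beyond the radius $\delta^*n$, where $\J(\delta)+\J(\delta^*)=1$. For linear codes this is a new bound on the covering radius in terms of the dual distance. Both theorems rest on an inequality showing that Delsarte's optimum controls the distance distribution of a code as well as its size.
\end{abstract}

\section{Introduction}

Write $A(n,d)$ for the largest size of a binary code of length $n$ and distance $d$, that is, of a subset of $\cube$ in which any two points differ in at least $d$ coordinates. When $d$ is proportional to $n$, the central open problem is to find the rate
\[
R(\delta)=\limsup_{n\to\infty}\frac1n\log_2A(n,\lceil\delta n\rceil),\qquad 0<\delta<\tfrac12 .
\]

The strongest upper bounds on $R(\delta)$ come from the linear program of Delsarte \cite{del}, whose optimum we denote by $D(n,d)$. Two families of dual solutions were found in \cite{mrrw}. The simpler one gives the \emph{first linear programming bound} $R(\delta)\le H(\rho_0(\delta))$, where $H$ is the binary entropy and
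\[
\rho_0(\delta)=\tfrac12-\sqrt{\delta(1-\delta)} .
\]
The bounds of \cite{mrrw} stood until 2026, when they were improved in \cite{oai,ag,gjl}. Salmon \cite{sal1,sal2} then found the exact exponent of the program: $D(n,\lceil\delta n\rceil)=2^{\J(\delta)n+o(n)}$ for an explicit function $\J$, which lies strictly below both bounds of \cite{mrrw}. We recall $\J$ in Section~\ref{sec:back}.

A second line of work, started in \cite{ft} and continued in \cite{ns,sam}, looks for geometric reasons behind these bounds. Let $\delta_x$ be the indicator of a point $x$. Let $\Lambda_r$ be the orthogonal projection on the span of the Walsh--Fourier characters of weight at most $r$. This span has dimension $V_r=\sum_{i\le r}\binom ni$. For a code $C$ put
\[
h_C(r)=\dim\operatorname{span}\{\Lambda_r\delta_x : x\in C\}.
\]
The main theorem of Samorodnitsky \cite{sam} says that every code with distance $d=\lfloor\delta n\rfloor$ satisfies
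\begin{equation}\label{eq:sam}
h_C(r)\ \ge\ \frac{|C|}{2d}\qquad\text{for a suitable } r=\rho_0(\delta)\,n+o(n).
\end{equation}
Since $h_C(r)\le V_r$, this implies the first linear programming bound. It says more than that bound, because a small set of vectors can still be highly dependent. For the same reason, a better bound on $R(\delta)$ does not by itself improve \eqref{eq:sam}. It is noted in \cite{sam} that the method used there cannot pass the first linear programming bound, and that no derivation of \eqref{eq:sam} from Delsarte's program was known.

We give such a derivation, and it works with the optimum of the program.

\begin{theorem}\label{thm:main}
Let $C$ be a code of length $n$ and distance at least $d$. For all integers $0\le r\le n$ and $m\ge\frac12\log_2n$,
\begin{equation}\label{eq:main}
h_C(r+m)\ \ge\ \left(1+\frac{4n\,D(n,d)}{V_r}+\frac n{4^m}\right)^{-1}|C| .
\end{equation}
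In particular, let $0<\delta<\frac12$ and $\rho>\rho_1(\delta):=H^{-1}(\J(\delta))$. There is $c>0$ such that, for all large $n$, every code of length $n$ and distance at least $\delta n$ satisfies
\[
h_C(\lfloor\rho n\rfloor)\ \ge\ (1-2^{-cn})\,|C| .
\]
\end{theorem}

We add some comments.

\cmt Take the least $r$ with $V_r\ge n^2D(n,\lceil\delta n\rceil)$, and take $m=\lceil\log_2n\rceil$. Then \eqref{eq:main} gives dimension at least $(1-\frac5n)|C|$ at radius $\rho_1(\delta)n+o(n)$. Since $\rho_1(\delta)<\rho_0(\delta)$ for all $\delta$, this improves both the radius and the fraction in \eqref{eq:sam}.

\cmt The theorem implies $R(\delta)\le\J(\delta)$, the best bound known at present, but does not improve it. A statement like \eqref{eq:sam} at any relative radius below $\rho_1(\delta)$ would prove $R(\delta)<\J(\delta)$.

\cmt For small distances the theorem is unconditionally sharp. Let $d\to\infty$ with $d=n^{o(1)}$. The Hamming bound $D(n,d)\le2^n/V_{\lfloor(d-1)/2\rfloor}$ of \cite{del} and \eqref{eq:main} give $h_C(r)=(1-o(1))|C|$ at
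\[
r=\frac n2-\Big(\frac12-o(1)\Big)\sqrt{dn\ln n}.
\]
BCH codes have $2^nn^{-(1+o(1))d/2}$ points, so the constant $\frac12$ in front of the root cannot be increased.

\medskip
Theorem~\ref{thm:main} allows a few dependencies among the projections. At a larger radius there are none. For $0<\delta<\frac12$ define $\delta^*$ by
\[
\J(\delta)+\J(\delta^*)=1 .
\]

\begin{theorem}\label{thm:exact}
Let $0<\delta<\frac12$ and $\rho>\delta^*$. For all large $n$, every code $C$ of length $n$ and distance at least $\delta n$ satisfies $h_C(\lfloor\rho n\rfloor)=|C|$. Equivalently, every real function on $C$ is the restriction of a polynomial of degree at most $\rho n$.
\end{theorem}

\cmt The map $\delta\mapsto\delta^*$ is explicit. It exchanges the two branches $\delta_\pm(\kappa)$ in \eqref{eq:branches} below, and its fixed point is $\frac12-\frac1\pi$. Proposition~\ref{pro:finite} is a version of the theorem for finite $n$.

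\cmt The statement one would most like is \eqref{eq:main} with $A(n,d)$ in place of $D(n,d)$. It would identify the threshold for almost independence as $H^{-1}(R(\delta))$, whatever the value of $R(\delta)$. We have neither proved nor disproved this. We also do not know whether exact independence holds below $\delta^*$.

\subsection{Linear codes}

Let $C$ be linear. Two Walsh--Fourier characters agree on $C$ exactly when their indices lie in the same coset of $C^\perp$, and distinct characters of $C$ are linearly independent. Hence, as noted in \cite{sam}, $h_C(r)/|C|$ is the fraction of the cube within distance $r$ of $C^\perp$. The two theorems therefore give the following.

\begin{corollary}\label{cor:cover}
Let $0<\delta<\frac12$, and let $C$ be a linear code of length $n$ and distance at least $\delta n$.
\begin{enumerate}
\item For fixed $\rho>\rho_1(\delta)$, the balls of radius $\rho n$ around the points of $C^\perp$ cover all but an exponentially small fraction of the cube.
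\item The covering radius of $C^\perp$ is at most $\delta^*n+o(n)$.
\end{enumerate}
\end{corollary}

\cmt The first claim improves the covering theorem of Navon and Samorodnitsky \cite{ns}, which has radius $\rho_0(\delta)n+o(n)$ and covers a $\frac1n$ fraction. For $d=o(n)$, Bazzi \cite{baz} covered almost all points with radius $\frac n2-\Theta(\sqrt{dn\log(n/d)})$. The third comment after Theorem~\ref{thm:main} determines the best constant when $d\to\infty$ and $d=n^{o(1)}$.

\cmt The classical bound on the relative covering radius, due to Tiet\"av\"ainen \cite{tie}, is $\rho_0(\delta/2)$. The second claim improves it for every $\delta$. Indeed, $\J(\delta)<1-H(\delta/2)$, and $\J(\rho_0(\delta/2))\le H(\delta/2)$ because $\rho_0$ is an involution. Thus $\delta^*<\rho_0(\delta/2)$.

\cmt Tiet\"av\"ainen's bound was refined, in various ranges of $\delta$, in \cite{ll,ahll,ab}. These papers combine classical test polynomials with estimates on the weight distribution. Our proof of Theorem~\ref{thm:exact} follows the same plan, with both ingredients brought to the exponent $\J$.

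\cmt Any covering radius bound of this kind also bounds the dual distance $d^\perp$ of $C$. To see this, puncture $C$ at a coordinate on which $C^\perp$ is not identically zero, say the last. Then $\{y:(y,1)\in C^\perp\}$ is a coset of the new dual code, and its weights are at least $d^\perp-1$. So the second claim implies $d^\perp\le\delta^*n+o(n)$. This is exactly what the optimal Delsarte bound gives when applied to both $C$ and $C^\perp$. It is strictly stronger than what the bounds of \cite{mrrw} give in this way, and a covering radius below $\delta^*n$ would strengthen it further.

\medskip
Here are some rounded values of the relative radii. The refinements \cite{ll,ahll,ab} are not listed, and where they apply our gain is smaller than the last two rows suggest.

\begin{center}
\begin{tabular}{l|ccccc}
$\delta$ & $0.05$ & $0.10$ & $\frac12-\frac1\pi$ & $0.25$ & $0.35$\\ \hline
$\rho_0(\delta)$, from \cite{sam} & 0.2821 & 0.2000 & 0.1144 & 0.0670 & 0.0230\\
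$\rho_1(\delta)$, Theorem~\ref{thm:main} & 0.2589 & 0.1858 & 0.1100 & 0.0657 & 0.0229\\ \hline
$\rho_0(\delta/2)$, from \cite{tie} & 0.3439 & 0.2821 & 0.2126 & 0.1693 & 0.1200\\
$\delta^*$, Theorem~\ref{thm:exact} & 0.3398 & 0.2702 & 0.1817 & 0.1171 & 0.0440
\end{tabular}
\end{center}

\subsection{General codes}

The main new ingredient concerns the distance distribution
\[
B_w=\frac1{|C|}\,\big|\{(x,y)\in C\times C:\ |x+y|=w\}\big| .
\]
Delsarte's bound says that the density of $C$ in the cube is at most $D(n,d)/2^n$. We show that almost the same bound holds for the average density $B_w/\binom nw$ of $C$ on the spheres around its own points.

\begin{proposition}\label{pro:dist}
The distance distribution of any code of length $n$ and distance at least $d$ satisfies
\[
\sum_{1\le w\le n/2}\frac{B_w}{\binom nw}\ \le\ 2n\cdot\frac{D(n,d)}{2^n}.
\]
The same holds for every feasible solution of Delsarte's program.
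\end{proposition}

\cmt In particular, $B_w\le2^{\J(\delta)n+o(n)}\binom nw2^{-n}$ for $1\le w\le n/2$ when $d\ge\delta n$. Ashikhmin, Barg and Litsyn \cite[Corollary~1]{abl} proved this with $H(\rho_0(\delta))$ in place of $\J(\delta)$. A Euclidean counterpart of the case $w=d$ was obtained by Kominers from explicit auxiliary functions; see \cite[Remark~1.4]{sal2}. Our proof needs no knowledge of the optimal solutions. It turns a feasible solution that is dense on one sphere into one that is dense on half of the cube.

\cmt For Hamming codes the two sides tend to $\frac12$ and $2$, so the inequality is tight up to a constant factor. Some restriction on $w$ is needed, since $B_n$ can equal $1$.

\medskip
The proposition also has a consequence for random errors.

\begin{corollary}\label{cor:bsc}
Let $0<\delta,p<\frac12$ satisfy $1-H(p)>\J(\delta)$. On the binary symmetric channel with error rate $p$, every code of length $n$ and distance at least $\delta n$ has average maximum-likelihood error probability $2^{-\Omega(n)}$.
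\end{corollary}

\cmt Alrabiah and Guruswami \cite[Section~1.1]{ag} ask whether all linear codes can be decoded for every $p<\delta$. They record the Johnson radius $\frac12(1-\sqrt{1-2\delta})$ as the best general guarantee. Since $\J$ lies strictly below the Elias bound, Corollary~\ref{cor:bsc} passes the Johnson radius for every $\delta$. It does not reach $p=\delta$.

\medskip
\noindent\textbf{Organization.} The next subsection fixes notation and states the results we quote. Sections~\ref{sec:main} and~\ref{sec:exact} deduce Theorems~\ref{thm:main} and~\ref{thm:exact} from Proposition~\ref{pro:dist}. Section~\ref{sec:dist} proves the proposition, independently of these sections, and then Corollary~\ref{cor:bsc}.

\subsection{Background, definitions, and notation}\label{sec:back}

Addition in $\cube$ is modulo $2$, $|x|$ is the Hamming weight, and $e_1,\dots,e_n$ are the unit vectors. A function on the cube is \emph{symmetric} if it depends only on the weight. We then write $f(w)$ for its value at weight $w$. The inverse $H^{-1}$ takes values in $[0,\frac12]$. For $r\le n/2$ we use the standard estimate $2^{H(r/n)n}/(n+1)\le V_r\le2^{H(r/n)n}$.

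\subsubsection{Fourier analysis}

The characters are $W_\alpha(x)=(-1)^{\sum\alpha_ix_i}$. We put $\widehat f(\alpha)=\E_xf(x)W_\alpha(x)$, so that $f=\sum_\alpha\widehat f(\alpha)W_\alpha$ and $\Lambda_rf=\sum_{|\alpha|\le r}\widehat f(\alpha)W_\alpha$. In particular, $h_C(r)$ is the rank of the matrix $(W_\alpha(x))_{x\in C,\,|\alpha|\le r}$. We have
\[
\widehat{fg}(\alpha)=\sum_\beta\widehat f(\beta)\,\widehat g(\alpha+\beta),\qquad \widehat{Af}(\alpha)=(n-2|\alpha|)\widehat f(\alpha),
\]
where $Af(x)=\sum_if(x+e_i)$.

Call $f$ \emph{doubly nonnegative} if $f\ge0$ and $\widehat f\ge0$. Such a function is largest at $0$, and products of such functions are doubly nonnegative. An example we use throughout is
\[
u(x)=1-\frac{|x|}n=\frac12+\frac1{2n}\sum_{i=1}^nW_{e_i}(x).
\]
The Fourier transform of $u^m$ is nonnegative and is supported on weights at most $m$.

\subsubsection{Delsarte's program and its exponent}

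Call $f$ \emph{$d$-feasible} if it is doubly nonnegative, $f(0)=1$, and $f(z)=0$ for $0<|z|<d$. Then $D(n,d)$ is the maximum of $\sum_zf(z)$ over $d$-feasible $f$. The distance distribution of $f$ is $B_w=\sum_{|z|=w}f(z)$.

Let $C$ have distance at least $d$, and let $(a_x)_{x\in C}$ be real numbers with $\sum a_x^2=1$. Then
\begin{equation}\label{eq:auto}
f(z)=\sum_{x,y\in C,\ x+y=z}|a_x|\,|a_y|
\end{equation}
is $d$-feasible, because $\widehat f(\alpha)=2^{-n}\big(\sum_x|a_x|W_\alpha(x)\big)^2$. For constant $a_x$ we denote this function by $f_C$. Its distance distribution is that of $C$.

Let $K,E$ be the complete elliptic integrals of modulus $\kappa\in(0,1)$. Let $\kappa'=\sqrt{1-\kappa^2}$ and $K'=K(\kappa')$. Put
\begin{equation}\label{eq:branches}
\delta_+(\kappa)=\frac12-\frac E\pi,\qquad \delta_-(\kappa)=\frac12-\frac{E-\kappa'^2K}{\pi\kappa},
\end{equation}
and define $\J$ by $\J(\frac12-\frac1\pi)=\frac12$ and
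\[
\J(\delta_\pm(\kappa))=\frac12\pm\frac1{\ln2}\left(\frac{\ln\kappa}4+\frac{\kappa'^2KK'}{2\pi}\right).
\]
This is a continuous decreasing bijection from $(0,\frac12)$ to $(0,1)$.

There is a second description of $\J$, in terms of the classical--quantum channels of \cite{ag}. A \emph{channel} is a pair $\sigma_0,\sigma_1$ of positive semidefinite matrices of trace $1$, of the same finite size. With $\tau=\frac12(\sigma_0+\sigma_1)$ and $\Ent(\sigma)=-\tr(\sigma\log_2\sigma)$, put
\[
\chi=\Ent(\tau)-\tfrac12\big(\Ent(\sigma_0)+\Ent(\sigma_1)\big),\qquad
p_{\rm e}=\tfrac12\tr\big(\sigma_0\tau^{-1/2}\sigma_1\tau^{-1/2}\big).
\]
The inverse is taken on the range of $\tau$.

\begin{theorem}[Salmon {\cite[Theorem~1.1 and Remark~1.2]{sal2}}]\label{thm:salmon}
For $0<\delta<\frac12$,
\[
\lim_{n\to\infty}\frac1n\log_2D(n,\lceil\delta n\rceil)\ =\ \J(\delta)\ =\ \inf\chi ,
\]
where the infimum is over channels with $p_{\rm e}<\delta$ whose two matrices are exchanged by a unitary.
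\end{theorem}

We use this theorem only to evaluate exponents. The finite statements \eqref{eq:main}, Proposition~\ref{pro:dist} and Proposition~\ref{pro:finite} do not depend on it.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Proposition~\ref{pro:dist} controls the distances up to $n/2$. The next lemma uses positivity to control the larger ones as well.

\begin{lemma}\label{lem:kernel}
Let $f$ be $d$-feasible, and let $\Theta$ be symmetric and doubly nonnegative. Put $\eta=2n\,D(n,d)\,\E\Theta$. Then
\begin{equation}\label{eq:two}
\sum_{0<|z|\le n/2}f(z)\Theta(z)\le\eta,\qquad \sum_{|z|>n/2}f(z)\Theta(z)\le n\big(\Theta(0)+\eta\big).
\end{equation}
Consequently, for every integer $k$ with $2^k\ge n$,
\begin{equation}\label{eq:damped}
\sum_{z\ne0}f(z)\Theta(z)u(z)^k\ \le\ 2\eta+n2^{-k}\,\Theta(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $(B_w)$ be the distance distribution of $f$. For each $w$ we have $\binom nw\Theta(w)\le2^n\E\Theta$. So Proposition~\ref{pro:dist} gives
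\[
\sum_{1\le w\le n/2}B_w\Theta(w)\ \le\ 2^n\,\E\Theta\sum_{1\le w\le n/2}\frac{B_w}{\binom nw}\ \le\ \eta .
\]
Next, $f\Theta$ is doubly nonnegative, and therefore
\[
\sum_z(n-2|z|)f(z)\Theta(z)=2^n\sum_i\widehat{f\Theta}(e_i)\ \ge\ 0 .
\]
The factor $n-2|z|$ is at most $n$ for all $z$, and at most $-1$ for $|z|>n/2$. This gives the second inequality in \eqref{eq:two}. Finally, $0\le u\le1$ everywhere and $u<\frac12$ for $|z|>n/2$. Hence the sum in \eqref{eq:damped} is at most $\eta+n2^{-k}(\Theta(0)+\eta)$.
\end{proof}

As in \cite{sam}, we bound the rank of a matrix by comparing its first two spectral moments. The matrix here is simpler, and no eigenfunction of a Hamming ball is needed. Let
\[
P=\frac1{V_r}\sum_{|\alpha|\le r}W_\alpha,\qquad Q=P\,u^m,\qquad \mathcal M=\big(Q(x+y)\big)_{x,y\in C}.
\]
The transform $\widehat Q$ is supported on weights at most $r+m$, so
\[
\mathcal M(x,y)=\sum_{|\alpha|\le r+m}\widehat Q(\alpha)W_\alpha(x)W_\alpha(y).
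\]
It follows that $\operatorname{rank}\mathcal M\le h_C(r+m)$. Also $Q(0)=1$, so $\tr\mathcal M=|C|$.

The function $P^2$ is symmetric and doubly nonnegative, with $P^2(0)=1$ and $\E P^2=1/V_r$. Apply \eqref{eq:damped} with $f=f_C$, $\Theta=P^2$ and $k=2m$. This gives
\[
\tr\mathcal M^2=|C|\sum_zf_C(z)Q(z)^2\ \le\ |C|\left(1+\frac{4n\,D(n,d)}{V_r}+\frac n{4^m}\right).
\]
By the Cauchy--Schwarz inequality, applied to the nonzero eigenvalues, $\operatorname{rank}\mathcal M\ge(\tr\mathcal M)^2/\tr\mathcal M^2$. This proves \eqref{eq:main}.

For the second claim, fix $\rho'$ with $\rho_1(\delta)<\rho'<\min(\rho,\frac12)$. Take $d=\lceil\delta n\rceil$, $r=\lfloor\rho'n\rfloor$ and $m=\lfloor\rho n\rfloor-r$. By Theorem~\ref{thm:salmon}, $D(n,d)/V_r=2^{(\J(\delta)-H(\rho'))n+o(n)}$, which is exponentially small. So is $n4^{-m}$. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

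We use a second linear program. For an integer $0\le s\le n-1$, let $D^+(n,s)$ be the minimum of $\sum_x\Psi(x)$ over symmetric doubly nonnegative functions $\Psi$ with
\[
\Psi(0)=1,\qquad \Psi(e_1)\ge1-\frac{2s}n .
\]
We first prove a criterion for independence in terms of $D$ and $D^+$. Then we show that the exponent of $D^+$ is at most $\J$.

\subsection{A criterion for independence}

\begin{proposition}\label{pro:finite}
Suppose that $8n^2D(n,d)\,D^+(n,s)<2^n$, and let $m=\lceil\log_2(2n^2)\rceil$. Then every code $C$ of length $n$ and distance at least $d$ satisfies $h_C(s+m)=|C|$.
\end{proposition}

\begin{proof}
Let $\Psi$ attain $D^+(n,s)$, and put
\[
G=A\Psi-(n-2s-2)\Psi,\qquad \Theta=A\Psi+n\Psi .
\]
These functions have the following properties.
\begin{enumerate}
\item $G(0)=n\Psi(e_1)-(n-2s-2)\ge2$.
\item $\widehat G(\alpha)=2(s+1-|\alpha|)\widehat\Psi(\alpha)\le0$ for $|\alpha|>s$.
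\item $|G|\le\Theta$ pointwise, because $\Psi\ge0$ and $|n-2s-2|\le n$.
\item $\Theta$ is symmetric and doubly nonnegative, because $\widehat\Theta(\alpha)=2(n-|\alpha|)\widehat\Psi(\alpha)$. Moreover, $\Theta(0)\le2n$ and $\E\Theta=2n\,D^+(n,s)/2^n$.
\end{enumerate}
Let $Q=Gu^m$. The transform of $u^m$ is nonnegative and supported on weights at most $m$. So the second property gives $\widehat Q(\alpha)\le0$ for $|\alpha|>s+m$.

Suppose that $\sum_{x\in C}a_x\Lambda_{s+m}\delta_x=0$ with $\sum a_x^2=1$. Then $\sum_xa_xW_\alpha(x)=0$ for all $|\alpha|\le s+m$, and hence
\[
\sum_{x,y\in C}a_xa_yQ(x+y)=\sum_{|\alpha|>s+m}\widehat Q(\alpha)\Big(\sum_{x\in C}a_xW_\alpha(x)\Big)^2\ \le\ 0 .
\]
On the other hand, let $f$ be the $d$-feasible function \eqref{eq:auto}. The diagonal terms of the same sum contribute $Q(0)\ge2$. By the last two properties and \eqref{eq:damped}, the other terms have total absolute value at most
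\[
\sum_{z\ne0}f(z)\Theta(z)u(z)^m\ \le\ \frac{8n^2D(n,d)\,D^+(n,s)}{2^n}+\frac{2n^2}{2^m}\ <\ 2 .
\]
So the sum is positive, a contradiction.
\end{proof}

\subsection{The exponent of the second program}

The construction below is a truncated form of the pretty good measurement used in \cite{ag}. Salmon \cite[Section~2]{sal1} obtains dual Delsarte solutions from channels by a related construction. We need less, since $D^+$ constrains only the single value $\Psi(e_1)$, and so we can give a short direct proof.

\begin{lemma}\label{lem:channel}
For $0<\rho<\frac12$ we have $D^+(n,\lfloor\rho n\rfloor)\le2^{\J(\rho)n+o(n)}$.
\end{lemma}

\begin{proof}
Fix a channel with $p_{\rm e}<\rho$, and fix $\epsilon>0$. By Theorem~\ref{thm:salmon}, it suffices to show that $D^+(n,\lfloor\rho n\rfloor)=O(2^{(\chi+2\epsilon)n})$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Frobenius norms.

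\smallskip\noindent\emph{One coordinate.}
Replacing the pair by $\frac12(\sigma_0\oplus\sigma_1)$ and $\frac12(\sigma_1\oplus\sigma_0)$ changes neither $\chi$ nor $p_{\rm e}$. So we may assume that $\sigma_1=U\sigma_0U$ for a unitary $U$ with $U^2=I$. Then $U$ commutes with $\tau$, and $\chi=\Ent(\tau)-\Ent(\sigma_0)$. After restricting to its range, we may assume that $\tau$ is invertible.

Put $\Delta=\frac12(\sigma_0-\sigma_1)$, $Z=\tau^{-1/2}\Delta\tau^{-1/2}$ and $\beta=\tr(\Delta Z)$. Substituting $\tau\pm\Delta$ for $\sigma_0,\sigma_1$ in the definition of $p_{\rm e}$ gives $\beta=1-2p_{\rm e}>1-2\rho$. Since $\tr\Delta=0$ and $-\tau\preceq\Delta\preceq\tau$, we also have
\begin{equation}\label{eq:Z}
UZU=-Z,\qquad \|Z\|\le1,\qquad \tr(\sigma_0Z)=\beta,\qquad \tr(\tau^{1/2}Z\tau^{1/2}Z)=\beta .
\end{equation}

\smallskip\noindent\emph{Truncation.}
Let $T=\tau^{\otimes n}$, $\sigma=\sigma_0^{\otimes n}$ and $U_x=U^{x_1}\otimes\dots\otimes U^{x_n}$. Each $U_x$ commutes with $T$, and $\E_xU_x\sigma U_x=T$. Let $\Pi$ be the spectral projection of $T$ on the eigenvalues that are at least $2^{-(\Ent(\tau)+\epsilon)n}$. Obtain $\sigma'$ from $\sigma$ by replacing each eigenvalue above $2^{-(\Ent(\sigma_0)-\epsilon)n}$ with zero.

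The eigenvalues of $T$ and of $\sigma$ form product distributions. By the law of large numbers, $\tr(\Pi T)\to1$ and $\|\sigma-\sigma'\|_1\to0$. Since $\Pi$ commutes with every $U_x$, we have $\tr(\Pi\sigma)=\tr(\Pi T)$. Write $\sigma-\Pi\sigma\Pi=(I-\Pi)\sigma+\Pi\sigma(I-\Pi)$. By the Cauchy--Schwarz inequality, each summand has trace norm at most $\sqrt{1-\tr(\Pi\sigma)}$. Therefore the matrix $X=\Pi\sigma'\Pi$ satisfies
\begin{equation}\label{eq:close}
\|X-\sigma\|_1\to0 .
\end{equation}

\smallskip\noindent\emph{The function $\Psi$.}
Define
\[
M=T^{-1/4}XT^{-1/4},\qquad N_\alpha=\E_xW_\alpha(x)\,U_xMU_x,\qquad \Psi(\alpha)=\|N_\alpha\|_2^2 .
\]
The function $\Psi$ is nonnegative. It is symmetric, since $M$ is invariant under permutations of the tensor factors. We have $M=\sum_\alpha N_\alpha$ and $U_xN_\alpha U_x=W_\alpha(x)N_\alpha$, so the Hermitian matrices $N_\alpha$ are pairwise orthogonal. As $M\succeq0$, it follows that
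\[
2^n\widehat\Psi(x)=\sum_\alpha\Psi(\alpha)W_\alpha(x)=\tr(MU_xMU_x)\ \ge\ 0 .
\]
Thus $\Psi$ is doubly nonnegative. We need three estimates.

First, $\|\sigma'\|_2^2\le\|\sigma'\|\tr\sigma'\le\|\sigma'\|$, and so
\[
\sum_\alpha\Psi(\alpha)=\|M\|_2^2\ \le\ \|\Pi T^{-1/4}\|^4\,\|\sigma'\|_2^2\ \le\ 2^{(\chi+2\epsilon)n}.
\]
Second, $\sigma'\preceq\sigma$ implies $0\preceq N_0\preceq\Pi T^{1/2}$. Hence $\Psi(0)\le\tr T=1$.

Third, let $Z_1=Z\otimes I\otimes\dots\otimes I$ and $Y=T^{1/4}Z_1T^{1/4}$. By \eqref{eq:Z} we have $U_xYU_x=W_{e_1}(x)Y$ and $\|Y\|_2^2=\beta$. Using also \eqref{eq:close}, we get
\[
\tr(N_{e_1}Y)=\tr(MY)=\tr(XZ_1)=\beta+o(1).
\]
The Cauchy--Schwarz inequality now gives $\Psi(e_1)\ge\beta-o(1)$.

In particular, $\beta-o(1)\le\Psi(e_1)\le\Psi(0)\le1$. Since $\beta>1-2\rho$, the function $\Psi/\Psi(0)$ is admissible for $D^+(n,\lfloor\rho n\rfloor)$ when $n$ is large. Its sum is $O(2^{(\chi+2\epsilon)n})$, as required.
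\end{proof}

To complete the proof of Theorem~\ref{thm:exact}, fix $\rho'$ with $\delta^*<\rho'<\min(\rho,\frac12)$. Then $\J(\delta)+\J(\rho')<1$. By Theorem~\ref{thm:salmon} and Lemma~\ref{lem:channel}, the hypothesis of Proposition~\ref{pro:finite} holds for large $n$ with $d=\lceil\delta n\rceil$ and $s=\lfloor\rho'n\rfloor$. For large $n$ we also have $s+m\le\lfloor\rho n\rfloor$. \qed

\section{Proofs of Proposition~\ref{pro:dist} and Corollary~\ref{cor:bsc}}\label{sec:dist}

\subsection{Proof of Proposition~\ref{pro:dist}}

Let $f$ be $d$-feasible. Averaging over permutations of the coordinates preserves feasibility and the distance distribution. So we may assume that $f$ is symmetric, and then $f(w)=B_w/\binom nw$. Let $g=f-\delta_0$, and define the cumulative sum
\[
S(x)=\sum_{w<|x|}g(w)+\frac12\,g(|x|).
\]
We claim that
\[
F=uf+\frac1n\,S
\]
is $d$-feasible. The function $S$ is nonnegative and vanishes for $|x|<d$. So $F\ge0$, $F(0)=1$, and $F(x)=0$ for $0<|x|<d$. Also $\widehat F(0)=\E F\ge0$. It remains to check that $\widehat F(\alpha)\ge0$ for $\alpha\ne0$.

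By symmetry we may take $\alpha=(\alpha',1)$ with $\alpha'\in\{0,1\}^{n-1}$. For every $x'\in\{0,1\}^{n-1}$, the definition of $S$ gives
\[
S(x',1)-S(x',0)=\frac{g(x',0)+g(x',1)}2 .
\]
Therefore
\[
\widehat S(\alpha',1)=\E_{x'}\left[W_{\alpha'}(x')\,\frac{S(x',0)-S(x',1)}2\right]=-\frac12\,\widehat g(\alpha',0)\ \ge\ -\frac12\,\widehat f(\alpha',0),
\]
where we used $\widehat g=\widehat f-2^{-n}$. On the other hand, $\widehat f\ge0$ gives
\[
\widehat{uf}(\alpha)=\frac12\widehat f(\alpha)+\frac1{2n}\sum_{i=1}^n\widehat f(\alpha+e_i)\ \ge\ \frac1{2n}\,\widehat f(\alpha',0).
\]
Together these show that $\widehat F(\alpha)\ge0$, which proves the claim.

It follows that
\[
n\,D(n,d)\ \ge\ \sum_xS(x)=\sum_{w=1}^nf(w)\left(\sum_{v>w}\binom nv+\frac12\binom nw\right).
\]
For $w\le n/2$ the expression in parentheses is at least $2^{n-1}$. The remaining terms are nonnegative, and the proposition follows. \qed

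\subsection{Proof of Corollary~\ref{cor:bsc}}

We use the union bound restricted to typical errors, in the manner of Poltyrev \cite{pol}. Let $\gamma=(1-p)/p$. Since $p<\frac12$, we have $\frac34-p>\gamma(p-\frac14)$. So we can fix $\lambda>\gamma$ and $q\in(p,\frac12)$ with
\[
\tfrac34-q>\lambda\big(q-\tfrac14\big),\qquad \J(\delta)+H(q)<1 .
\]
Let $\Theta_j(z)$ be the number of points $e$ with $|e|\le j$ and $|e+z|\le j$. This function is symmetric and doubly nonnegative, with $\Theta_j(0)=V_j$ and $\E\Theta_j=V_j^2/2^n$.

We first show that, for large $n$,
\begin{equation}\label{eq:growth}
\Theta_{j+1}(z)\ge\lambda\,\Theta_j(z)\qquad\text{whenever } |z|>n/2 \text{ and } j\le qn .
\end{equation}
Let $w=|z|$ and $N=n-w$. Counting by the number $i$ of ones of $e$ in the support of $z$ gives
\[
\Theta_j(z)=\sum_{i=0}^w\binom wi\sum_{0\le l\le j-\max(i,w-i)}\binom Nl .
\]
Every $l$ that occurs here is at most $qn-w/2$. Hence, for large $n$,
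\[
N-l-\lambda(l+1)\ \ge\ \Big(\tfrac34-q-\lambda\big(q-\tfrac14\big)\Big)n-\lambda\ >\ 0 .
\]
So $\binom N{l+1}\ge\lambda\binom Nl$ for each such $l$, and \eqref{eq:growth} follows.

Now let $\epsilon>0$ be small, and put $t=\lfloor(p+\epsilon)n\rfloor$ and $t'=\lfloor qn\rfloor$. It suffices to analyze the decoder that looks for a unique codeword within distance $t$ of the received word. The error vector has weight between $(p-\epsilon)n$ and $(p+\epsilon)n$, except with exponentially small probability. Each vector of such a weight has probability at most $\mu=2^{-H(p)n}\gamma^{\epsilon n}$. So the average error probability is at most
\[
2^{-\Omega(n)}+\mu\sum_{z\ne0}f_C(z)\Theta_t(z).
\]
By concavity of $H$, we have $\mu V_j\le\gamma^{j-pn+\epsilon n}$ for $j\le n/2$. Put $\xi=2n\,D(n,\lceil\delta n\rceil)V_{t'}/2^n$. By Theorem~\ref{thm:salmon}, $\xi$ is exponentially small, at a rate that does not depend on $\epsilon$.

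By \eqref{eq:two}, the terms with $|z|\le n/2$ contribute at most $\mu V_t\,\xi\le\gamma^{2\epsilon n}\xi$. By \eqref{eq:growth}, and by \eqref{eq:two} applied to $\Theta_{t'}$, the terms with $|z|>n/2$ contribute at most
\[
\mu\,\lambda^{t-t'}\,n(1+\xi)V_{t'}\ \le\ 2n\lambda\,(\gamma/\lambda)^{(q-p)n}(\gamma\lambda)^{\epsilon n}.
\]
Both contributions are exponentially small once $\epsilon$ is small enough. \qed

\end{document}
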